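\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\m}{\mathfrak m}
\newcommand{\bb}{\mathfrak b}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathbf M}
\newcommand{\Q}{\mathbf Q}
\newcommand{\T}{\mathbf T}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\oP}{o_{\PP}}
\newcommand{\OP}{O_{\PP}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\LB}{\mathrm{LB}}
\newcommand{\dGHP}{d_{\mathrm{GHP}}}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

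\title{A short proof of the phase transition\\ in block-weighted random maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fleurat and Salvy showed that a random planar map with a weight $u$ per $2$-connected block, and its associated quadrangulation, change shape at $u_C=9/5$. Both converge to the Brownian tree if $u>u_C$ and to the stable tree of index $3/2$ if $u=u_C$, while the quadrangulation converges to the Brownian sphere if $u<u_C$. We give a short proof of these Gromov--Hausdorff--Prokhorov convergences, with the same constants and measures, and we recover the sizes of the largest blocks. The same three lemmas serve in all three regimes. Distances are controlled by Markov's inequality for a product along the branches of the block tree, and masses by Chebyshev's inequality.
\end{abstract}

\section{Introduction}

Large random planar maps take few different shapes. Uniform quadrangulations and uniform maps converge to the Brownian sphere \cite{LG13,Mie13,BJM14}, as do uniform simple quadrangulations \cite{AA17}. Graphs and maps assembled from many small pieces converge instead to Aldous' Brownian tree \cite{Ald93,PSW16,Stu20}. Fleurat and Salvy \cite{FS24} analysed a one-parameter family that passes from the first shape to the second through a stable tree. This note gives a simpler proof of their result.

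\paragraph{Model.}
Fix $u>0$. Under $\PP_{n,u}$, the random map $\M$ takes each value $\m$ with $n$ edges with probability proportional to $u^{b(\m)}$, where $b(\m)$ counts the $2$-connected blocks of $\m$. Its image $\Q$ under Tutte's bijection is a quadrangulation with $n$ faces, weighted by $u$ per simple block. The blocks of $\M$ and of $\Q$ are arranged along the same tree $\T$.

\paragraph{Results.}
The main results are the scaling limits of Theorems~\ref{th:tree} and~\ref{th:sphere}, which are those of \cite[Section~5]{FS24} in full. For completeness, Theorem~\ref{th:sizes} gives the block sizes of \cite[Section~4]{FS24}, with one constant corrected. The proofs of the scaling limits do not depend on it. Table~\ref{tab} gives a summary.

\begin{table}[ht]
\centering
\begin{tabular}{l|ccl}
 & Largest block & Distances & Limit\\\hline
$u<9/5$ & $n$ & $n^{1/4}$ & Brownian sphere, for $\Q$\\
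$u=9/5$ & $n^{2/3}$ & $n^{1/3}$ & $3/2$-stable tree, for $\T,\M,\Q$ jointly\\
$u>9/5$ & $\ln n$ & $n^{1/2}$ & Brownian tree, for $\T,\M,\Q$ jointly
\end{tabular}
\caption{Orders of magnitude and limits in the three regimes.}\label{tab}
\end{table}

\paragraph{Earlier proofs.}
For $u\geq u_C$, the proof in \cite{FS24} develops the method of \cite{PSW16,Stu20}. It uses a spine decomposition, sharp moment bounds in size-biased blocks and a purpose-built moderate deviation inequality. The measures then require a functional law of large numbers on conditioned trees. For $u<u_C$ there is a separate argument, which combines three theorems of Kortchemski \cite{Kor15} with an adaptation of the work of Addario-Berry and Wen \cite{AW17}. Stufler \cite{Stu26} has recently treated much more general block weights, for maps with the degree-biased measure, and has proved that $2$-connected maps converge to the Brownian sphere. As he explains, his proofs in the regimes considered here also follow \cite{Stu20} and \cite{AW17}.

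\paragraph{Method.}
Like these works, we compare the map with its block tree or with its largest block. The steps just listed are replaced by three short lemmas.
\begin{itemize}
\item Lemma~\ref{lem:diam} says that the diameter of a typical block has a finite fifth moment. Hence all blocks but the giant one have diameter at most $n^{1/5}$, which is negligible in every regime.
\item Lemma~\ref{lem:branch} bounds a product of weights along all branches of $\T$ at once. Exponential weights give a uniform law of large numbers for distances when $u\geq u_C$. A constant weight bounds the height of $\T$ when $u<u_C$.
\item Lemma~\ref{lem:proj} reduces the comparison of measures to a \emph{one-sided} bound for \emph{one set at a time}. Such a bound follows from a variance estimate and a count of edges.
\end{itemize}
Lemma~\ref{lem:branch} is the classical first moment bound for branching random walks \cite{Big77}. The partition argument in Lemma~\ref{lem:proj} and the use of exchangeability go back to \cite{AW17}. The Galton--Watson description of $\T$ comes from \cite{AB19,Stu20,FS24}, and reading a tree cyclically from its largest degree from \cite{AL11,Kor15}. The use of bipartiteness and of root reversal for quadrangulations is an idea of \cite{FS24}.

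No statement of \cite{FS24} is assumed. Besides Tutte's work and classical facts on random walks, we quote four theorems, all of which are also inputs of \cite{FS24}. They concern conditioned i.i.d.\ variables \cite{Jan12}, Galton--Watson trees \cite{Duq03}, and uniform blocks \cite{CFGN15,AA17}. Each is stated where it is used.

\section{Tree decomposition of maps}

\subsection{Maps and their enumeration}

Maps are planar and rooted, and the size $|\m|$ is the number of edges. A map is \emph{$2$-connected} if its edges cannot be split into two non-empty sets that share a single vertex. This includes the one-vertex map of size $0$. By \cite{Tut63}, the number $b_j$ of $2$-connected maps of size $j\geq1$ is
\begin{equation}\label{eq:bj}
b_j=\frac{2(3j-3)!}{j!\,(2j-1)!}\sim\frac2{27}\sqrt{\frac3\pi}\Bigl(\frac{27}4\Bigr)^jj^{-5/2}.
\end{equation}
Equivalently, by Lagrange inversion, the series $B(y)=\sum_{j\geq0}b_jy^j$ satisfies
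\begin{equation}\label{eq:param}
B(y)=1+2t-3t^2\qquad\text{for }y=t(1-t)^2,\quad 0\leq t\leq1/3.
\end{equation}

Tutte's bijection $\varphi$ turns $\m$ into a quadrangulation with $|\m|$ faces. It has a black vertex for each vertex of $\m$, a white vertex for each face, and an edge for each corner. Its root vertex is black. The $2$-connected maps correspond to the simple quadrangulations \cite{Tut63,Bro65}, and the one-vertex map to a single edge. We shall use the following symmetry.
\begin{itemize}
\item[(R)] Reversing the root edge is an involution on the simple quadrangulations of a given size, and it exchanges the two colours.
\end{itemize}

\subsection{Block trees of maps and quadrangulations}

In a plane tree, $\varnothing$ is the root, $k_v$ the number of children of $v$, and $|v|$ its height. We write $w\preceq v$ if $w$ is an ancestor of $v$ or $v$ itself, and $v\wedge w$ for the last common ancestor.

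Tutte's decomposition \cite{Tut63}, in the form of \cite[\S2]{AB19}, is a bijection between maps $\m$ of size $n$ and plane trees $\T$ with $2n$ edges in which each node $v$ carries a $2$-connected map $\bb_v$ with $k_v=2|\bb_v|$. To recover $\m$, one inserts in the $i$-th corner of $\bb_v$ the map coded by the subtree of the $i$-th child of $v$. We call all the $\bb_v$ blocks, but $b(\m)$ counts only those of positive size.

An insertion splits a corner into two corners with the same vertex and the same face. On the side of $\varphi$, it therefore slits an edge open and fills the slit with the inserted quadrangulation, itself slit along its root edge. So the simple blocks of $\varphi(\m)$ are the $\varphi(\bb_v)$. Up to edge multiplicities, $\varphi(\m)$ is obtained by identifying the $i$-th edge of $\varphi(\bb_v)$ with the root edge of $\varphi(\bb_w)$, colours respected, whenever $w$ is the $i$-th child of $v$.

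We treat both cases together. Let $G$ be $\m$ or $\varphi(\m)$, with graph distance $d$, and let $\g_v$ be $\bb_v$ or $\varphi(\bb_v)$ accordingly. The \emph{gate} of $v$ is the root vertex of $\g_v$ in the first case, and the two ends of its root edge in the second. The gate of $w\neq\varnothing$ lies in the block of its parent, and it separates the blocks $\g_v$, $v\succeq w$, from all the others. A path that leaves a block must come back through the same gate, and gates have diameter at most $1$. Hence each $\g_v$ is isometrically embedded in $G$.

\subsection{Distances across blocks}

Let $x_\varnothing$ be the root vertex of $G$. If $w$ is a child of $v$, let $x_w$ be the vertex of the gate of $w$ closest to $x_v$. It is unique because quadrangulations are bipartite. Set
\[
\ell_w=d(x_v,x_w),\qquad h(v)=\sum_{\varnothing\neq w\preceq v}\ell_w .
\]

\begin{lemma}\label{lem:dist}
If all blocks have diameter at most $L$, then for $x\in\g_v$ and $\tilde x\in\g_{\tilde v}$,
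\[
\bigl|d(x,\tilde x)-h(v)-h(\tilde v)+2h(v\wedge\tilde v)\bigr|\leq2L .
\]
\end{lemma}

\begin{proof}
Let $w\preceq v$ have parent $w'$. A geodesic from $x_{w'}$ to $x$ meets the gate of $w$. If it does so at a vertex other than $x_w$, that vertex is a neighbour of $x_w$ at distance $\ell_w+1$ from $x_{w'}$, so the geodesic can be rerouted through $x_w$. Thus $d(x_{w'},x)=\ell_w+d(x_w,x)$. Iterating from $z=v\wedge\tilde v$ gives
\[
d(x_z,x)-\bigl(h(v)-h(z)\bigr)=d(x_v,x)\in[0,L],
\]
and likewise for $\tilde x$. A geodesic from $x$ to $\tilde x$ meets $\g_z$, so $d(x_z,x)+d(x_z,\tilde x)-d(x,\tilde x)\in[0,2L]$. The claim follows by subtraction.
\end{proof}

\section{Phase diagram}

Let $t=1/3$ if $u\leq u_C=9/5$, and $t=1-\sqrt{1-1/u}<1/3$ if $u>u_C$. Put $y=t(1-t)^2$ and $Z=1+u(B(y)-1)$. A \emph{typical block} is a random $2$-connected map $\beta$ with law
\[
\PP(\beta=\bb)=u^{\ind{|\bb|>0}}\,y^{|\bb|}/Z .
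\]
Let $\mu^u$ be the law of $2|\beta|$ and $E(u)$ its mean. These are the explicit forms of the quantities $y(u)$, $\mu^u$ and $E(u)$ of \cite{FS24}. By \eqref{eq:bj},
\begin{equation}\label{eq:tail}
\mu^u(2j)\sim c(u)\,\omega^{-j}j^{-5/2},\qquad\text{where }c(u)=\frac2{27}\sqrt{\frac3\pi}\,\frac uZ\ \text{ and }\ \omega=\frac4{27y}.
\end{equation}

\begin{proposition}\label{prop:phase}
If $u\leq u_C$, then $\omega=1$ and $E(u)=\frac{8u}{3(3+u)}$, which is less than $1$ for $u<u_C$ and equal to $1$ for $u=u_C$. If $u>u_C$, then $\omega>1$, $E(u)=1$, and $\mu^u$ has variance
\[
\sigma(u)^2=1+\frac{4uy^2B''(y)}Z=\frac{1-t}{1-3t}=\frac{3u-3+2\sqrt{u(u-1)}}{5u-9}.
\]
\end{proposition}

\begin{proof}
By \eqref{eq:param}, $B'(y)=2/(1-t)$ and $Z=1+ut(2-3t)$. So $E(u)=2uyB'(y)/Z=4ut(1-t)/Z$, and $Z(1-E(u))=1-ut(2-t)$. Substituting $t$ gives the means. For $u>u_C$, the variance is $1+4uy^2B''(y)/Z=1+2yB''(y)/B'(y)$, and $yB''(y)/B'(y)=t/(1-3t)$.
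\end{proof}

Under $\PP$, grow a Galton--Watson tree in which each node receives an independent copy of $\beta$ and has $2|\beta|$ children. It is a.s.\ finite, and it codes a given map $\m$ of size $n$ with probability $u^{b(\m)}y^nZ^{-2n-1}$. Therefore $\PP_{n,u}$ is $\PP$ conditioned on the size being $n$. In particular, given $\T$, the blocks are independent and uniform with their prescribed sizes. The notations ``w.h.p.'' (with probability tending to $1$), $\oP$ and $\OP$ refer to $\PP_{n,u}$, with $u$ fixed.

Let $\beta_1,\beta_2,\dots$ be i.i.d.\ copies of $\beta$, and $S_N=|\beta_1|+\dots+|\beta_N|$. The cycle lemma \cite[\S6.1]{Pit06} gives
\[
p_n:=\PP(\text{the size is }n)=\frac{\PP(S_{2n+1}=n)}{2n+1}.
\]
It also shows that under $\PP_{n,u}$ the depth-first list of blocks, after a uniform cyclic shift, is distributed as $(\beta_1,\dots,\beta_{2n+1})$ given $S_{2n+1}=n$. We recall what is known about this conditioning.

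\paragraph{The case $u\geq u_C$.}
Set
\[
(\alpha,a_n)=\bigl(2,\tfrac12\sigma(u)\sqrt n\bigr)\ \text{ if }u>u_C,\qquad(\alpha,a_n)=\bigl(\tfrac32,\tfrac13(2n)^{2/3}\bigr)\ \text{ if }u=u_C.
\]
Then $(S_{2n}-n)/a_n$ converges in law to the stable variable $X$ with $\EE e^{-sX}=e^{s^\alpha}$. For $u=u_C$, the normalisation comes from $c(u_C)=1/(4\sqrt{3\pi})$, which gives $2n\,c(u_C)\Gamma(-3/2)=a_n^{3/2}$. The density $\psi$ of $X$ is bounded and continuous, with $\psi(0)>0$. Since $|\beta|$ is aperiodic, the local limit theorem \cite[Theorem~4.2.1]{IL71} gives, for fixed $r\in\mathbb Z$,
\begin{equation}\label{eq:llt}
\sup_{j\in\mathbb Z}\bigl|a_n\PP(S_{2n+r}=n+j)-\psi(j/a_n)\bigr|\longrightarrow0 .
\end{equation}

\paragraph{The case $u<u_C$.}
The variables $|\beta_i|$ have mean less than $1/2$ and point probabilities equivalent to $c(u)j^{-5/2}$. Under these hypotheses, \cite[Theorem~19.34]{Jan12} states the following. Given $S_{2n+1}=n$, the decreasing rearrangement of $|\beta_1|,\dots,|\beta_{2n+1}|$ is within $o(1)$, in total variation, of the unconditioned vector made of $n-S_{2n}$ followed by the decreasing rearrangement of $|\beta_1|,\dots,|\beta_{2n}|$.

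\medskip
In both cases there is a constant $C$ such that
\begin{equation}\label{eq:poly}
1/p_n\leq Cn^{7/2}.
\end{equation}
For $u\geq u_C$ this follows from \eqref{eq:llt}. For $u<u_C$, use $\PP(S_{2n+1}=n)\geq\PP(S_{2n}\leq n)\min_{j\leq n}\mu^u(2j)$.

Let $v^\circ$ be a node with a largest block, ties being broken uniformly at random.

\begin{proposition}\label{prop:iid}
\begin{enumerate}
\item If $u\geq u_C$, then for fixed $r\geq1$ and uniformly in the function $F\geq0$,
\[
\EE_{n,u}\sum_{v_1,\dots,v_r\text{ distinct}}F(\bb_{v_1},\dots,\bb_{v_r})=(2n)^r\,\EE\Bigl[F(\beta_1,\dots,\beta_r)\Bigl(\frac{\psi(-S_r/a_n)}{\psi(0)}+o(1)\Bigr)\Bigr].
\]
\item If $u<u_C$, list the blocks of the nodes other than $v^\circ$ in cyclic depth-first order, starting just after $v^\circ$. This list is within $o(1)$ of $(\beta_1,\dots,\beta_{2n})$ in total variation.
\end{enumerate}
\end{proposition}

\begin{proof}
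Given $S_{2n+1}=n$, the law of $(\beta_1,\dots,\beta_r)$ has density $\PP(S_{2n+1-r}=n-j)/\PP(S_{2n+1}=n)$, evaluated at $j=S_r$, with respect to its unconditioned law. Statement~1 thus follows from the cycle lemma and \eqref{eq:llt}. In Statement~2, both lists are exchangeable, the first by the cycle lemma, and in both the blocks are independent and uniform given their sizes. Their distance in total variation is therefore that of their ranked sizes, which tends to $0$ by the theorem just quoted.
\end{proof}

A union bound, with $r=1$ in Statement~1, gives the following.

\begin{corollary}\label{cor:rare}
Let $\mathcal E_n$ be sets of blocks with $n\PP(\beta\in\mathcal E_n)\to0$. Then w.h.p.\ no block $\bb_v$ belongs to $\mathcal E_n$, except possibly $\bb_{v^\circ}$ when $u<u_C$.
\end{corollary}

\section{Sizes of the largest blocks}

Let $\LB_1\geq\LB_2\geq\cdots$ be the ranked block sizes, which are the same for $\M$ and $\Q$.

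\begin{theorem}\label{th:sizes}
\begin{enumerate}
\item If $u<u_C$, then
\[
(2nc(u))^{-2/3}\bigl((1-E(u))n-\LB_1,\ \LB_2,\ \LB_3,\dots\bigr)\xrightarrow{(d)}\bigl(L_1,\Delta L_{(1)},\Delta L_{(2)},\dots\bigr).
\]
Here $(L_s)_{s\in[0,1]}$ is the L\'evy process with $\EE e^{-\lambda L_1}=e^{\Gamma(-3/2)\lambda^{3/2}}$, and the $\Delta L_{(j)}$ are its ranked jumps.
\item If $u=u_C$, then $(n^{-2/3}\LB_j)_{j\geq1}$ converges in law to the ranked atoms of a point process on $(0,\infty)$ with infinitely many atoms. Its law is determined by its factorial moment densities
\begin{equation}\label{eq:fact}
c^r(x_1\cdots x_r)^{-5/2}\,\gamma(-x_1-\dots-x_r)/\gamma(0),\qquad r\geq1,
\end{equation}
where $c=2c(u_C)$ and $\gamma$ is the density of $c^{2/3}L_1$.
\item If $u>u_C$, then $\LB_j=\bigl(\ln n-\frac52\ln\ln n\bigr)/\ln\omega+\OP(1)$ for each fixed $j$.
\end{enumerate}
\end{theorem}

\begin{proof}
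1. By Proposition~\ref{prop:iid}, we may replace $(1-E(u))n-\LB_1$ by $S_{2n}-E(u)n$, and $\LB_2,\LB_3,\dots$ by the ranked $|\beta_i|$, $i\leq2n$. These are the final value and, up to $O(1)$, the ranked jumps of a centred random walk. By \eqref{eq:tail}, the rescaled walk converges in the Skorokhod topology to the centred L\'evy process with L\'evy measure $x^{-5/2}dx$ on $(0,\infty)$, which is $L$. The final value and the ranked jumps are continuous functionals at almost every path of $L$ (see \cite[Chapters~VI and~VII]{JS03}).

2. Count the points $n^{-2/3}|\bb_v|$ in intervals bounded away from $0$. By Proposition~\ref{prop:iid} and \eqref{eq:tail}, the joint factorial moments of these counts converge to the integrals of \eqref{eq:fact}. The limits grow at most geometrically in $r$, so the counts converge jointly in law. As $x\to0$, the limiting count in $[x,\infty)$ has a mean tending to infinity, and a second factorial moment equivalent to the square of this mean. By Chebyshev's inequality there are infinitely many atoms. The convergence of the ranked points follows from that of the counts.

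3. Let $k$ be the integer part of the stated centring, plus a fixed $i\in\mathbb Z$. By \eqref{eq:tail}, for large $n$ both $n\mu^u(2k)$ and $n\mu^u([2k,\infty))$ are within constant factors of $\omega^{-i}$. Proposition~\ref{prop:iid} with $r=1$ gives $\PP_{n,u}(\LB_1\geq k)=O(\omega^{-i})$. With $r=1,2$, it shows that the number of blocks of size $k$ has mean $2n\mu^u(2k)+o(1)$ and variance $2n\mu^u(2k)+o(1)$. When $i$ is very negative, this number is therefore at least $j$ with probability close to $1$.
\end{proof}

\begin{rem}
In \cite{FS24}, the limit in Statement~2 is described by the generating function of the number of atoms in $[a,b]$. Writing $\gamma$ by Fourier inversion and summing the factorial moments gives that function:
\[
z\longmapsto\frac1{2\pi\gamma(0)}\int_{\mathbb R}\exp\Bigl(c\,\Gamma(-3/2)(-is)^{3/2}+(z-1)c\int_a^bx^{-5/2}e^{isx}dx\Bigr)ds .
\]
The arXiv version of \cite{FS24} prints half of the centring in Statement~3. The index $j$ in \eqref{eq:tail} is already the size of a block, and not its number of children, so it should not be halved.
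\end{rem}

\section{Scaling limits}

\subsection{Preliminaries}

For a finite connected graph $H$, we write $\eps\cdot H$ for its vertex set with $\eps$ times the graph distance $d_H$ and the uniform probability measure $\nu_H$. For $A\subset V(H)$, let $A^+$ be the set of vertices at graph distance at most $1$ from $A$.

We use the Gromov--Hausdorff--Prokhorov (GHP) distance in the form of \cite[\S6]{Mie09}. A \emph{correspondence} between two spaces is a subset $R$ of their product that projects onto both. Its \emph{distortion} is the supremum of $|d(x,\tilde x)-d'(v,\tilde v)|$ over $(x,v),(\tilde x,\tilde v)\in R$. Then $\dGHP$ is the infimum of the $\delta$ for which some $R$ has distortion at most $2\delta$ and mass at least $1-\delta$ under some coupling of the measures. Suppose that two probability measures $\pi,\nu$ on the same space satisfy $\pi(A)\leq\nu(\{x:d(x,A)\leq\delta\})+\delta$ for all $A$. By Strassen's theorem, the two measured spaces are then at GHP distance at most $\delta$.

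\subsubsection{Comparing two measured graphs}

\begin{lemma}\label{lem:proj}
Let $G_n,H_n$ be random finite connected graphs, $\kappa>0$ and $\eps_n\to0$, with $\eps_n\cdot H_n$ converging in law for $\dGHP$. Let $R_n$ be a correspondence between $V(G_n)$ and $V(H_n)$ that contains the graph of a function $p:V(G_n)\to V(H_n)$. Let $\mathcal F_n$ be a $\sigma$-field for which $H_n$ is measurable. Assume that:
\begin{itemize}
\item[(a)] the distortion of $R_n$ for the distances $d_{G_n}$ and $\kappa d_{H_n}$ is $\oP(1/\eps_n)$;
\item[(b)] $\nu_{G_n}(p^{-1}A_n)\leq\nu_{H_n}(A_n^+)+\oP(1)$ for every sequence of $\mathcal F_n$-measurable sets $A_n\subset V(H_n)$.
\end{itemize}
Then $\dGHP(\eps_n\cdot G_n,\kappa\eps_n\cdot H_n)\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\pi$ be the image of $\nu_{G_n}$ under $p$. By (a), $\eps_n\cdot G_n$ is within $\oP(1)$ of the space $\kappa\eps_n\cdot H_n$ with its measure replaced by $\pi$. It remains to compare $\pi$ with $\nu_{H_n}$.

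Fix $\delta>0$. By tightness there is an integer $J$ such that, with probability at least $1-\delta$, the space $\kappa\eps_n\cdot H_n$ splits into $J$ possibly empty cells of diameter at most $\delta$. Choose the cells as functions of $H_n$, and apply (b) to each of the $2^J$ unions of cells. With probability at least $1-\delta-o(1)$, all these unions $A$ satisfy $\pi(A)\leq\nu_{H_n}(A^+)+\delta$. Every set of vertices is covered by a union of cells lying within distance $\delta$ of it. On that event, the two measures thus give spaces at GHP distance at most $\delta+\kappa\eps_n$.
\end{proof}

\subsubsection{Diameters of blocks}

Chapuy, Fusy, Gim\'enez and Noy \cite[Theorem~3.7]{CFGN15} proved the following. For every small $\eps>0$ there is $c>0$ such that, for large $j$, a uniform $2$-connected map of size $j$ has diameter more than $j^{1/4+\eps}$ with probability at most $\exp(-j^c)$.

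\begin{lemma}\label{lem:diam}
The variable $D=\max(\diam\beta,\diam\varphi(\beta))$ satisfies $\EE D^5<\infty$. Consequently, w.h.p.\ all blocks $\g_v$ have diameter at most $n^{1/5}$, except possibly $\g_{v^\circ}$ when $u<u_C$.
\end{lemma}

\begin{proof}
Adjacent vertices of $\beta$ share a face, so $D\leq2\diam\beta+2\leq2|\beta|+2$. Taking $\eps\leq3/100$ above gives $\EE[D^5\mid|\beta|=j]=O(j^{7/5})$, which is summable against $\mu^u(2j)=O(j^{-5/2})$. Hence $n\PP(D>n^{1/5})\to0$, and Corollary~\ref{cor:rare} applies.
\end{proof}

\subsubsection{An inequality along all branches}

Let $G$ be $\M$ or $\Q$. For a function $f$ on $\mathbb Z_{\geq0}$, define under the unconditioned law
\[
\Phi(f)=\EE\sum_{|w|=1}f(\ell_w).
\]
Thus $\Phi$ is integration against a measure of total mass $E(u)$.

\begin{lemma}\label{lem:branch}
Let $f_n\geq0$ be functions with $\Phi(f_n)\leq1$ for large $n$. Then w.h.p.
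\[
\prod_{\varnothing\neq w\preceq v}f_n(\ell_w)\leq n^5\qquad\text{for all }v\in\T .
\]
\end{lemma}

\begin{proof}
Denote the product by $\Pi_v$, and work under $\PP$. Condition on the blocks at heights less than $j$. This determines the nodes $v$ of height $j$, the values $\Pi_v$, and the position of $x_v$ in the gate of $v$. Each such $\bb_v$ is still distributed as $\beta$. The sum of $f_n(\ell_w)$ over the children $w$ of $v$ runs over all the corners, or all the edges, of $\g_v$. Its conditional mean is therefore $\Phi(f_n)$; for $G=\Q$ this holds whichever end of the root edge $x_v$ is, by (R). By induction,
\[
\EE\sum_{|v|=j}\Pi_v=\Phi(f_n)^j\leq1 .
\]
By Markov's inequality, the probability that $\Pi_v>n^5$ for some $v$ with $|v|\leq2n$ is at most $(2n+1)n^{-5}$. This is $o(p_n)$ by \eqref{eq:poly}.
\end{proof}

\subsection{The supercritical and critical cases}

\subsubsection{Statement of the result}

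Let $\mathcal T^{(\alpha)}$ be the stable tree of mass $1$ with branching mechanism $s\mapsto s^\alpha$. In particular, $\mathcal T^{(2)}$ is coded by $\sqrt2$ times a normalised Brownian excursion. Let $\mathcal D_j^{\rm map}$ be the mean distance from the root vertex to the vertex of a uniform corner in a uniform $2$-connected map of size $j$. Let $\mathcal D_j^{\rm quad}$ be the mean distance from the root vertex to the nearer end of a uniform edge in a uniform simple quadrangulation with $j$ faces. Set
\[
\kappa_u^{\rm map}=\sum_{j\geq1}2j\mu^u(2j)\mathcal D_j^{\rm map},\qquad\kappa_u^{\rm quad}=\sum_{j\geq1}2j\mu^u(2j)\mathcal D_j^{\rm quad}.
\]

\begin{theorem}\label{th:tree}
For $u\geq u_C$ these two constants are positive and finite. Under $\PP_{n,u}$, jointly in law for the GHP topology,
\[
(\eps_n\cdot\T,\ \eps_n\cdot\M,\ \eps_n\cdot\Q)\longrightarrow\bigl(\mathcal T^{(\alpha)},\ \kappa_u^{\rm map}\cdot\mathcal T^{(\alpha)},\ \kappa_u^{\rm quad}\cdot\mathcal T^{(\alpha)}\bigr),
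\]
where $\alpha=2$ and $\eps_n=\frac{\sigma(u)}{\sqrt2}(2n)^{-1/2}$ if $u>u_C$, while $\alpha=\frac32$ and $\eps_n=\frac23(2n)^{-1/3}$ if $u=u_C$.
\end{theorem}

In both cases $\eps_n=a_n/n$. We use Duquesne's theorem \cite[Theorem~3.1]{Duq03} (see also \cite[Theorem~3]{Kor13}). Let $\tilde\mu$ be a critical aperiodic offspring law such that the centred sum of $n$ independent samples, divided by $a_n$, converges in law to $X$. Then a $\tilde\mu$-Galton--Watson tree conditioned on having $n$ vertices, with distances multiplied by $a_n/n$, converges in law to $\mathcal T^{(\alpha)}$. The theorem gives convergence of the contour functions, and hence GHP convergence.

\subsubsection{Proof of Theorem~\ref{th:tree}}

\paragraph{Scaling limit of $\T$.}
The only obstacle is that $\mu^u$ is periodic. For every node and every $i$, merge the children numbered $2i-1$ and $2i$. This changes distances by at most $2$, and the uniform measure by $O(1/n)$. Under $\PP$, the result is a root carrying $|\beta|$ independent Galton--Watson trees, whose total number of vertices is the size of the map. Their offspring law $\tilde\mu$ is that of $S_2$, which satisfies Duquesne's hypotheses.

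One such tree has $n$ vertices with probability $q_n=\PP(S_{2n}=n-1)/n$, so $q_{n-r}/p_n\to2$ for fixed $r$, by \eqref{eq:llt}. For $r<n/2$, the $\PP_{n,u}$-probability that one of the trees has exactly $n-r$ vertices is $\tau_rq_{n-r}/p_n$, where
\[
\tau_r=\sum_{j\geq1}j\,\PP(|\beta|=j)\,\PP(j-1\text{ such trees have }r\text{ vertices in all}).
\]
Since $\sum_r2\tau_r=2\EE|\beta|=1$, all but $\OP(1)$ vertices lie in a single tree. Given its size, it is a conditioned $\tilde\mu$-Galton--Watson tree. Hence $\eps_n\cdot\T\to\mathcal T^{(\alpha)}$. In particular, the height $\hgt(\T)$ is $\OP(1/\eps_n)$.

\medskip
Now let $G$ be $\M$ or $\Q$, and let $\kappa$ be the corresponding constant. By definition, $\kappa=\Phi(x\mapsto x)$. It is positive because $\mathcal D_2^{\rm map}=\mathcal D_2^{\rm quad}=1/2$. It is at most $2\EE[|\beta|D]$, which is finite by H\"older's inequality, since $\EE|\beta|^{5/4}$ and $\EE D^5$ are finite.

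It suffices to show that $\dGHP(\eps_n\cdot G,\kappa\eps_n\cdot\T)\to0$ in probability. We apply Lemma~\ref{lem:proj} with $H_n=\T$, $\mathcal F_n=\sigma(\T)$ and $R_n=\{(x,v):x\in\g_v\}$. We take for $p(x)$ the node closest to the root whose block contains $x$.

\paragraph{Comparing distances.}
Fix $\eta>0$ and a sign $\pm$. Put $\lambda=n^{-1/4}$ and
\[
z(x)=\pm(x-\kappa)-\eta,\qquad f_n(x)=e^{\lambda z(x)}\,\ind{x\leq n^{1/5}} .
\]
For large $n$ we have $|\lambda z(x)|\leq1$ when $x\leq n^{1/5}$, and then $|e^{\lambda z(x)}-1|\leq2\lambda|z(x)|$. Since $\Phi(1)=1$, dominated convergence gives
\[
\frac{\Phi(f_n)-1}\lambda\leq\Phi\Bigl(x\mapsto\frac{e^{\lambda z(x)}-1}\lambda\,\ind{x\leq n^{1/5}}\Bigr)\longrightarrow\Phi(z)=-\eta .
\]
So Lemma~\ref{lem:branch} applies to $f_n$. By Lemma~\ref{lem:diam}, w.h.p.\ every $\ell_w$ is at most $n^{1/5}$. Taking logarithms and using both signs, we find that w.h.p.
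\[
\bigl|h(v)-\kappa|v|\bigr|\leq\eta|v|+5n^{1/4}\ln n\qquad\text{for all }v\in\T .
\]
Here $\eta$ is arbitrary, $|v|\leq\hgt(\T)=\OP(1/\eps_n)$, and $n^{1/4}\ln n=o(1/\eps_n)$. Hence $\max_v|h(v)-\kappa|v||=\oP(1/\eps_n)$. As $d_\T(v,\tilde v)=|v|+|\tilde v|-2|v\wedge\tilde v|$, Lemma~\ref{lem:dist} with $L=n^{1/5}$ gives (a).

\paragraph{Comparing measures.}
Let $n_v$ be the number of vertices of $\g_v$ outside its gate. For $A\subset V(\T)$, the number $|p^{-1}A|$ differs from $\sum_{v\in A}n_v$ by at most $2$. By Euler's formula, $\varphi(\bb_v)$ has $|\bb_v|+2$ vertices. So $n_v=|\bb_v|$ if $G=\Q$. If $G=\M$, then $n_v+1$ counts the black vertices, and $n_v$ has conditional mean $|\bb_v|/2$ by (R).

In both cases, given $\T$, the $n_v$ are independent, lie in $[0,|\bb_v|]$, and have means $\theta|\bb_v|$ with $\theta\in\{1,1/2\}$ constant. Corollary~\ref{cor:rare} gives $\max_v|\bb_v|=\oP(n)$, because $\EE|\beta|<\infty$. If $A$ is $\mathcal F_n$-measurable, the conditional variance of $\sum_{v\in A}n_v$ is thus at most $n\max_v|\bb_v|=\oP(n^2)$. By Chebyshev's inequality,
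\[
|p^{-1}A|=\frac\theta2\sum_{v\in A}k_v+\oP(n).
\]
Taking $A=V(\T)$ gives $|V(G)|=\theta n+\oP(n)$. In general $\sum_{v\in A}k_v\leq|A^+|$, since this sum counts the children of the nodes of $A$. Dividing by $|V(G)|$ gives (b). \qed

\subsection{The subcritical case}

\subsubsection{Statement of the result}

Let $\mathcal S$ be the Brownian sphere. Addario-Berry and Albenque \cite[Theorem~1.1]{AA17} proved that if $Q_k$ is a uniform simple quadrangulation with $k$ faces, then $(3/(8k))^{1/4}\cdot Q_k\to\mathcal S$ in law for the GHP topology.

\begin{theorem}\label{th:sphere}
Let $u<u_C$. Under $\PP_{n,u}$, in law for the GHP topology,
\[
\eps_n\cdot\Q\longrightarrow\mathcal S,\qquad\text{where }\eps_n=\Bigl(\frac{9(3+u)}{8(9-5u)\,n}\Bigr)^{1/4}.
\]
\end{theorem}

\subsubsection{Proof of Theorem~\ref{th:sphere}}

Let $H=\varphi(\bb_{v^\circ})$, and let $K$ be its number of faces. The nodes other than $v^\circ$ fall into $2K+1$ parts. For $1\leq i\leq2K$, part $i$ is the subtree of the $i$-th child of $v^\circ$, and it is attached to the $i$-th edge of $H$. Part $0$ consists of the remaining nodes, if any, and it is attached to the root edge of $H$. Let $N_i$ be the total size of the blocks of part $i$. By Euler's formula, part $i$ contributes $N_i$ vertices to $V(\Q)\setminus V(H)$.

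\paragraph{Sizes of the parts.}
List the nodes as in Proposition~\ref{prop:iid}, and let $W_j$ be the sum of $k_v-1$ over the first $j$ of them. By that proposition and the law of large numbers,
\[
\max_{j\leq2n}\bigl|W_j+(1-E(u))j\bigr|=\oP(n).
\]
Since $W_{2n}=-2K$, we get $K=(1-E(u))n+\oP(n)$. Each part is an interval of the list. Across it, $W$ changes by $-1$ if $i\geq1$, and therefore by $0$ if $i=0$. All these intervals thus have length $\oP(n)$, uniformly. Part $i$ has at least $2N_i$ nodes, so
\begin{equation}\label{eq:parts}
\max_{0\leq i\leq2K}N_i=\oP(n).
\end{equation}

Given $K$, the quadrangulation $H$ is distributed as $Q_K$. As $1-E(u)=\frac{9-5u}{3(3+u)}$, it follows that $\eps_n\cdot H\to\mathcal S$. We now apply Lemma~\ref{lem:proj} to $\Q$ and $H$, with $\kappa=1$. Let $p$ fix $V(H)$ and send the other vertices of each part to the black end of the edge to which that part is attached. Let $R_n$ be the graph of $p$, and let $\mathcal F_n$ be generated by $H$ and the multiset $\{N_1,\dots,N_{2K}\}$.

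\paragraph{Comparing distances.}
Lemma~\ref{lem:branch}, applied to the constant function $1/E(u)>1$, gives $\hgt(\T)=\OP(\ln n)$. A vertex $x$ is joined to $p(x)$ through at most $2\hgt(\T)$ blocks other than $H$. By Lemma~\ref{lem:diam},
\[
\max_xd(x,p(x))=\OP(n^{1/5}\ln n)=\oP(n^{1/4}).
\]
Since $H$ is isometrically embedded in $\Q$, this proves (a).

\paragraph{Comparing measures.}
Let $A\subset V(H)$ be $\mathcal F_n$-measurable, and let $I$ index the edges of $H$ whose black end is in $A$. These edges form a simple bipartite planar graph with vertices in $A^+$, so $|I|\leq2|A^+|$ by Euler's formula.

Permuting the subtrees of the children of $v^\circ$, together with their blocks, preserves the law of the model. Given $\mathcal F_n$, the sum $\sum_{i\in I}N_i$ is therefore that of a sample without replacement. Its mean is at most $|I|(n-K)/(2K)$. Its variance is at most $\sum_{i\geq1}N_i^2$, which is $\oP(n^2)$ by \eqref{eq:parts}. By Chebyshev's inequality and \eqref{eq:parts},
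\[
|p^{-1}A|\leq|A|+N_0+\sum_{i\in I}N_i\leq|A^+|+|A^+|\frac{n-K}K+\oP(n)=\frac nK|A^+|+\oP(n).
\]
Since $\Q$ has $n+2$ vertices and $H$ has $K+2$, this proves (b). \qed

\section{Concluding remarks}

For $u\geq u_C$, the geometry of the blocks enters only through the moment bound $\EE D^5<\infty$ and the symmetry (R). The exponent $5$ is a convenient choice: it exceeds $4$, so that small blocks are negligible on the scale $n^{1/4}$, and it is less than $6$, so that the diameter estimate is summable against $j^{-5/2}$.

For $u<u_C$, as in \cite{FS24}, we have treated only $\Q$. The convergence of $\M$ in that regime, with the degree-biased measure, is due to Stufler \cite{Stu26} and is not reproved here. Its main ingredient is his scaling limit for uniform $2$-connected maps, which plays the role of \cite{AA17}.

\end{document}
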